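\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\e{\varepsilon}
\def\vt{\vartheta}
\def\tq{\tilde q}
\def\tr{\tilde r}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Radial inhomogeneous Strichartz estimates]
{The exact range of radial inhomogeneous Strichartz estimates\\
for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents, endpoints included, for which the inhomogeneous
Strichartz estimate for the Schr\"odinger equation in $\R^n$, $n\ge3$, holds
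for radial forcing terms. This settles the radial case of a problem left
open by Foschi and Vilela. In particular, every pair of spatial exponents
in the interior of the region allowed by their necessary conditions is
attained. Our counterexamples also restrict the estimate for general forcing
terms. One of them, built on a Besicovitch set, excludes the line
$|1/r-1/\tilde r|=1/n$ for all finite time exponents.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The estimates originating in the work of Strichartz \cite{St} express the
dispersion of Schr\"odinger waves as integrability in space and time. For
the equation $i\partial_tu+\Delta u=F$ on $\R\times\R^n$ they read
\begin{equation}\label{main}
\bigg\|\int_{-\infty}^t e^{i(t-s)\Delta}F(s)\,ds\bigg\|_{L^q_tL^r_x}
\lesssim \|F\|_{L^{\tq'}_tL^{\tr'}_x}.
\end{equation}
Let $n\ge3$. By the theorem of Keel and Tao \cite{KT}, \eqref{main} is true
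if $(q,r)$ and $(\tq,\tr)$ are admissible, which for $(q,r)$ means
$2/q+n/r=n/2$ and $2\le q\le\infty$. Cazenave and Weissler \cite{CW} and Kato
\cite{Ka} observed that admissibility is not necessary, and applied the
additional exponents to nonlinear equations.

The exact range of \eqref{main} was sought independently by Foschi \cite{Fo}
and Vilela \cite{V}. They obtained sufficient conditions and necessary ones,
and for $n\ge3$ the two do not match. Further progress is due to Koh
\cite{Ko} and Koh and Seo \cite{KS}, and the problem is recorded as open by
Bez, Cunanan and Lee \cite{BCL}. Under radial symmetry the homogeneous
estimates are known to improve, see Shao \cite{Sh}, Guo and Wang \cite{GW},
and Cho and Lee \cite{CL}. Additional inhomogeneous estimates for radial $F$
were deduced from such improvements in \cite{GW}, by Ovcharov \cite{O} and by
Schippa \cite{Sc}. As far as we know, the radial range has not been
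determined either.

Our main result, Theorem \ref{thm:main}, gives necessary and sufficient
conditions for \eqref{main} on radial functions, for all $n\ge3$ and all
$1\le q,r,\tq,\tr\le\infty$. It follows that the gap between the spatial
exponents of \cite{Fo,V} is filled, apart from two boundary segments on
which the estimate is false (Corollary \ref{cor:space}). As a by-product we
sharpen the known necessary conditions for general $F$ (Corollary
\ref{cor:nec}). We do not settle the non-radial problem.

The proof starts from the Bessel kernel of the radial propagator, which we
split according to the sizes of its two arguments. The critical pieces
describe waves emitted near the origin and observed far from it. These are
oscillatory integrals in the \emph{time} variable of the source, and we
estimate them by the $L^4$ method of Carleson and Sj\"olin \cite{CS} and
H\"ormander \cite{H}. This supplies information that is not contained in the
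energy and dispersive estimates used in \cite{Fo,V}. The Whitney
decomposition in time and the atomic decomposition in space are borrowed
from \cite{KT,Fo}. The remaining difficulty is the endpoint case, which is
handled by a Carleson embedding.

Section \ref{sec:prel} describes the setting and contains the statements.
The localized pieces of the propagator are estimated in Section
\ref{sec:loc}. In Section \ref{sec:mixed} we sum them up and then construct
the counterexamples.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, the
exponents and other fixed parameters, and $X\simeq Y$ for a two-sided bound.
Maximum and minimum are denoted by $\vee$ and $\wedge$, and $p'$ is the
exponent conjugate to $p$. In $L^qL^r$ the outer norm refers to time. The
letter $\delta$ stands for a small positive constant that may change from
line to line. For an interval $H$ we put
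$\av{f}_{p,H}=(|H|^{-1}\int_H|f|^p)^{1/p}$, and $\cM_pf(t)$ is the supremum
of these averages over the intervals containing $t$.

\section{Preliminaries and statement of results}\label{sec:prel}

\subsection{The radial setting}
Fix $n\ge3$. We identify radial functions with their profiles on
$(0,\infty)$, equipped with the measure $d\mu(x)=x^{n-1}dx$. For $t>0$ the
unitary operator $e^{it\Delta/4}$ acts on profiles, up to a constant factor,
through the kernel
$$
K_t(x,y)=t^{-n/2}e^{i(x^2+y^2)/t}\phi\Big(\frac{2xy}t\Big),\qquad
\phi(z)=\Gamma\Big(\frac n2\Big)\Big(\frac z2\Big)^{1-n/2}J_{n/2-1}(z).
$$
The function $\phi$ is entire and $\phi(0)=1$. By the standard asymptotics
of Bessel functions,
\begin{equation}\label{asym}
\phi(z)=e^{iz}A_+(z)+e^{-iz}A_-(z),\qquad
|A_\pm^{(j)}(z)|\lesssim z^{-(n-1)/2-j},\qquad z\ge1,\quad j\ge0.
\end{equation}
For $F,G\in L^1L^2$ let
$$
UF(t,x)=\int_{-\infty}^t\int_0^\infty K_{t-s}(x,y)F(s,y)\,d\mu(y)\,ds,
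\qquad B(F,G)=\iint UF\cdot G\,d\mu\,dt,
$$
the integral in $s$ being $L^2$-valued. By the \emph{radial estimate} we mean
\eqref{main} for all radial $F\in L^1L^2$. It is equivalent to
\begin{equation}\label{bil}
|B(F,G)|\lesssim\|F\|_{L^{\tq'}L^{\tr'}}\|G\|_{L^{q'}L^{r'}}.
\end{equation}
Since $K_t$ is symmetric, time reversal shows that the validity of
\eqref{bil} is not affected by interchanging $(q,r)$ and $(\tq,\tr)$. We
refer to this as \emph{symmetry}.

\subsection{Results}
Call $(q,r)$ \emph{acceptable} if $\frac1q<n(\frac12-\frac1r)$ or
$(q,r)=(\infty,2)$. This is Foschi's notion, except that we also allow
$q=\infty$ with $r>2$.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $1\le q,r,\tq,\tr\le\infty$. The radial estimate holds if
and only if all of the following are true.
\begin{itemize}
\item[(a)] $\frac1q+\frac1{\tq}=\frac n2\big(1-\frac1r-\frac1{\tr}\big)\le1$.
\item[(b)] The pairs $(q,r)$ and $(\tq,\tr)$ are acceptable.
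\item[(c)] If $q,\tq<\infty$, then
\begin{itemize}
\item[(c1)] $\big|\frac1r-\frac1{\tr}\big|<\frac1n$,
\item[(c2)] $\frac{n-2}r-\frac n{\tr}<\frac2q$ \ and \
$\frac{n-2}{\tr}-\frac nr<\frac2{\tq}$,
\item[(c3)] $\frac{n-1}r-\frac n{\tr}\le\frac1{\tq}$ \ and \
$\frac{n-1}{\tr}-\frac nr\le\frac1q$.
\end{itemize}
\item[(d)] If $q=\infty$, then $\tq\ge r'$. If $\tq=\infty$, then
$q\ge\tr'$.
\end{itemize}
\end{thm}

For finite $q,\tq$ and general $F$, Foschi \cite{Fo} proved \eqref{main}
under (a), (b) and
\begin{equation}\label{FV}
\frac{n-2}r\le\frac n{\tr},\qquad\frac{n-2}{\tr}\le\frac nr;
\end{equation}
see also \cite{V}. When $1/q+1/\tq=1$, he assumed in addition that
\eqref{FV} is strict, that $q\le r$ and that $\tq\le\tr$. Improvements were
given in \cite{Ko,KS}. Theorem \ref{thm:main} replaces \eqref{FV} by the
weaker condition (c), and needs no extra assumption when $1/q+1/\tq=1$.
For example, let $n=3$, $r=8/3$ and $\tr=16$, so that \eqref{FV} fails.
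Then the radial estimate holds exactly when
$$
\frac1q+\frac1{\tq}=\frac{27}{32}\qquad\textrm{and}\qquad
\frac3{32}<\frac1q\le\frac9{32}.
$$

\begin{cor}\label{cor:space}
Let $n\ge3$ and $1\le r,\tr\le\infty$. The radial estimate holds for some
$q,\tq<\infty$ if and only if
$$
r,\tr>2,\qquad \frac1r+\frac1{\tr}\ge1-\frac2n,\qquad
\Big|\frac1r-\frac1{\tr}\Big|<\frac1n.
$$
\end{cor}

Indeed, these conditions follow from (a), (b) and (c1). Conversely, if they
hold and $r\le\tr$, then (a)--(c) are satisfied by $1/q=1/2-1/r$ and the
$\tq$ given by (a). Since the general estimate implies the radial one, we
also obtain the following.

\begin{cor}\label{cor:nec}
Conditions {\rm(a)--(d)} are necessary for \eqref{main} to hold for all $F$.
\end{cor}

The necessity of (a), (b) and of the non-strict forms of (c1) and (c2) is
known, see \cite{Fo,V}. For infinite time exponents compare \cite{Ka,V}.
Koh and Seo \cite{KS} added the condition
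$\frac{n-2}r-\frac n{\tr}\le\frac2{\tq}$ and its symmetric counterpart,
which are consequences of (c3). Condition (c3) and the strictness in (c1)
and (c2) appear to be new.

From now on we use the abbreviations
\begin{equation}\label{abbr}
\a=\frac1r,\quad\b=\frac1{\tr},\quad\s=\frac1q,\quad\tau=\frac1{\tq},\quad
a=\frac12-\a,\quad b=\frac12-\b.
\end{equation}
Thus (a) says that $\s+\tau=n(a+b)/2\le1$.

\section{Estimates of the localized operators}\label{sec:loc}

\subsection{An oscillatory integral}
Let $1\le p_0\le p_1<\infty$. Given a dyadic interval $I$ and a dyadic
number $d\le|I|$, set
$$
[g]_{I,d}=\Big(\sum_H\av{g}_{p_0,H}^{p_1}\Big)^{1/p_1},
$$
where $H$ runs over the dyadic subintervals of $I$ of length $d$. This
quantity increases with $p_0$ and decreases with $p_1$. Related norms occur
in the refined restriction estimates of Moyua, Vargas and Vega \cite{MVV}.
For $R\ge1$ we write $[g]_R$, or $[g]_{R;p_0,p_1}$, when $I=[0,1)$ and $d$ is
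the largest dyadic number not exceeding $1/R$. Note that
$[g]_{R;p,p}\simeq R^{1/p}\|g\|_p$. Define
$$
\cT_Rg(t,\zeta)=\int_0^1e^{iR^2\zeta/(t-s)}g(s)\,ds,\qquad
(t,\zeta)\in Q=[2,4]\times[1/4,9].
$$

\begin{lem}\label{lem:osc}
Let $0<\a\le1/2$. Assume that either $\vt=0$ and $p_0=p_1=1/(1-\a)$, or
\begin{equation}\label{adm}
0<\vt\le\a\wedge\Big(\frac12-\a\Big),\qquad\frac1{p_0}\le1-\a-\vt,\qquad
\frac1{p_1}>1-\a-2\vt.
\end{equation}
Then, uniformly in $R\ge1$,
$$
\|\cT_Rg\|_{L^{1/\vt}L^{1/\a}(Q)}\lesssim R^{-1-\a}[g]_R.
$$
\end{lem}

\begin{proof}
We claim that
\begin{align}
\|\cT_Rg\|_{L^\infty L^\infty}&\lesssim R^{-1}[g]_{R;1,1},\label{o1}\\
\|\cT_Rg\|_{L^\infty L^2}&\lesssim R^{-3/2}[g]_{R;2,2},\label{o2}\\
\|\cT_Rg\|_{L^4L^4}&\lesssim R^{-5/4}[g]_{R;2,p},\qquad 2\le p<4.\label{o3}
\end{align}
Interpolate these bounds, by the Riesz--Thorin theorem for mixed norms
\cite{BP}, with the respective weights $1-2\a-2\vt$, $2\a-2\vt$ and $4\vt$.
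The result is the asserted inequality with $1/p_0=1-\a-\vt$ and
$1/p_1=1-\a-3\vt+4\vt/p$. Taking $p$ close to $4$ and using the monotonicity
of $[g]_R$, we get the lemma.

The bound \eqref{o1} is trivial, and \eqref{o2} is Plancherel's theorem in
the variable $1/(t-s)$. For \eqref{o3} we follow the classical argument
of \cite{CS,H}. Take a smooth $\psi\ge\chi_Q$ supported in
$(3/2,5)\times(1/8,10)$. Then
$$
\iint|\cT_Rg|^4\psi=\int_{[0,1]^4}g(s_1)g(s_2)\overline{g(s_3)g(s_4)}\,
\mathcal K\,ds,\qquad\mathcal K=\iint e^{iR^2\zeta P(t)}\psi\,dt\,d\zeta,
$$
where
$$
P=\frac{Z'}{1+Z},\qquad 1+Z(t)=\frac{(t-s_1)(t-s_2)}{(t-s_3)(t-s_4)}\simeq1.
$$
Put $D=|s_1+s_2-s_3-s_4|+|s_1s_2-s_3s_4|$, $u=1/(t-s_3)$ and $v=1/(t-s_4)$.
We have $Z=c_1u+c_2uv$ with $c_1,c_2$ independent of $t$ and
$|c_1|+|c_2|\simeq D$. Hence $P$ and all its derivatives are
$\mathcal O(D)$. The linear map $(c_1,c_2)\mapsto(Z',Z'')$ has bounded
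entries and determinant $-2u^3v^3$, so $|Z'|+|Z''|\simeq D$. As
$Z'=(1+Z)P$ and $Z''=(1+Z)(P'+P^2)$, we get $|P|+|P'|\gtrsim D$. Thus the
gradient of $\zeta P(t)$ has size $D$, and integration by parts gives
$|\mathcal K|\lesssim(1+R^2D)^{-4}$.

Next, $D\simeq|s_3+s_4-s_1-s_2|+|(s_3-s_4)^2-(s_1-s_2)^2|$. Integrating in
the variables $s_3\pm s_4$, we find that
$$
\iint(1+R^2D)^{-4}\,ds_3\,ds_4\lesssim\frac{R^{-4}}{|s_1-s_2|+R^{-1}}.
$$
Now bound the product of the four values of $g$ by
$|g(s_1)g(s_2)|^2+|g(s_3)g(s_4)|^2$. If $H_1,H_2,\dots$ are the consecutive
intervals in the definition of $[g]_R$, we obtain
$$
\|\cT_Rg\|_{L^4L^4}^4\lesssim R^{-4}\iint
\frac{|g(s_1)|^2|g(s_2)|^2}{|s_1-s_2|+R^{-1}}\,ds_1\,ds_2
\lesssim R^{-5}\sum_{j,k}\frac{\av{g}_{2,H_j}^2\av{g}_{2,H_k}^2}{1+|j-k|}.
$$
The sequence $1/(1+|j|)$ lies in $\ell^w$ for every $w>1$. By Young's
inequality the last sum is therefore $\lesssim[g]_{R;2,p}^4$ for
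$2\le p<4$.
\end{proof}

\subsection{Dyadic blocks of the propagator}
For $R,S>0$ and $2\le t\le4$ let
$$
U_{R,S}F(t,x)=\chi_{[R,2R)}(x)\int_0^1\int_S^{2S}
K_{t-s}(x,y)F(s,y)\,d\mu(y)\,ds,
$$
and put
$$
m=1\wedge RS,\qquad M=1\vee RS.
$$
We call the block $(R,S)$ \emph{outgoing} if $R\ge1\vee8S$, and
\emph{incoming} if $S\ge1\vee8R$. The exponents $r,\tr\ge2$ are related to
$\a,\b,a,b$ by \eqref{abbr}.

\begin{lem}\label{lem:fix}
Let $\b\le\a$. Then, for all $R,S>0$,
$$
\|U_{R,S}F\|_{L^\infty L^r}\lesssim
R^{n(\a-\b)}m^{n\b}M^{-(n-1)b}\|F\|_{L^1L^{\tr'}}.
$$
\end{lem}

\begin{proof}
Fix $s$ and $t$. On the block we have $|K_{t-s}|\lesssim M^{-(n-1)/2}$, by
\eqref{asym}. If $RS\le1$, H\"older's inequality bounds the
$L^{\tr'}\to L^r$ norm of this kernel by $R^{n\a}S^{n\b}$, as required. If
$RS>1$, interpolation with the $L^2$ bound shows that its
$L^{\tr'}\to L^{\tr}$ norm is $\lesssim M^{-(n-1)b}$. Passing from $L^{\tr}$
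to $L^r$ on $[R,2R)$ costs the factor $R^{n(\a-\b)}$.
\end{proof}

\begin{lem}\label{lem:out}
Let $\a,\vt,p_0,p_1$ be as in Lemma \ref{lem:osc}, and let $p_1\ge\tr'$.
Put $f(s)=\|F(s)\|_{L^{\tr'}([S,2S))}$. Then, for outgoing blocks,
$$
\|U_{R,S}F\|_{L^{1/\vt}L^r}\lesssim
R^{(n-1)\a-n\b-1}m^{n\b}M^{1-1/p_1-(n-1)b}[f]_R.
$$
\end{lem}

\begin{proof}
If $RS\le4$, let $Y=[S,2S)$ and $y_Y=0$. If $RS>4$, divide $[S,2S)$ into
equal intervals $Y$ of length between $1/(2R)$ and $1/R$, and let $y_Y$ be
the left endpoint of $Y$. In both cases there are $\simeq M$ intervals,
$\mu(Y)\lesssim S^n/M$, and $Y\subset[y_Y,y_Y+8/R]$. For $y$ in the latter
interval and $x\in[R,2R)$ we can write
$$
K_{t-s}(x,y)=M^{-(n-1)/2}\sum_\pm e^{i(x\pm y_Y)^2/(t-s)}
\Lambda^\pm_Y(t,x;s,y),
$$
where $\Lambda_Y^\pm$ and all its derivatives with respect to $s$ and $Ry$
are uniformly bounded. For $RS\le4$ this holds with $\Lambda_Y^-=0$, because
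$xy\lesssim1$ and $y\lesssim1$. For $RS>4$ it follows from \eqref{asym},
since
$$
(x\pm y)^2-(x\pm y_Y)^2=(y-y_Y)(y+y_Y\pm2x)
$$
is bounded together with its derivatives with respect to $Ry$.

Extend $\Lambda_Y^\pm$ smoothly in $(s,R(y-y_Y))$ beyond the box
$[0,1]\times[0,8]$, and expand it in a Fourier series. This gives
$$
\Lambda_Y^\pm=\sum_\nu c^\pm_{Y,\nu}(t,x)e_{Y,\nu}(s,y),\qquad
|e_{Y,\nu}|=1,\qquad\sum_\nu\sup|c^\pm_{Y,\nu}|\lesssim1.
$$
Consequently, for $x\in[R,2R)$,
$$
U_{R,S}F(t,x)=M^{-(n-1)/2}\sum_{Y,\pm,\nu}c^\pm_{Y,\nu}(t,x)\,
\cT_Rg_{Y,\nu}\Big(t,\frac{(x\pm y_Y)^2}{R^2}\Big).
$$
Here $g_{Y,\nu}(s)=\int_Ye_{Y,\nu}F\,d\mu$, so
$|g_{Y,\nu}|\lesssim(S^n/M)^\b f_Y$ with
$f_Y(s)=\|F(s)\|_{L^{\tr'}(Y)}$. Since $y_Y\le R/4$, the variable
$\zeta=(x\pm y_Y)^2/R^2$ stays in $[1/4,9]$, and
$d\mu(x)\simeq R^n\,d\zeta$. By Lemma \ref{lem:osc} and $S=mM/R$,
\begin{align*}
\|U_{R,S}F\|_{L^{1/\vt}L^r}
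&\lesssim M^{-(n-1)/2}R^{n\a}R^{-1-\a}(S^n/M)^\b\sum_Y[f_Y]_R\\
&=R^{(n-1)\a-n\b-1}m^{n\b}M^{-(n-1)b}\sum_Y[f_Y]_R.
\end{align*}
Finally, H\"older's inequality, Minkowski's inequality ($p_0\le p_1$) and
the assumption $p_1\ge\tr'$ give
$$
\sum_Y[f_Y]_R\lesssim M^{1-1/p_1}
\Big[\Big(\sum_Yf_Y^{p_1}\Big)^{1/p_1}\Big]_R\le M^{1-1/p_1}[f]_R.\qedhere
$$
\end{proof}

Let $\cN(R,S;\s_0,\tau_0)$ be the norm of $U_{R,S}$ from
$L^{1/(1-\tau_0)}L^{\tr'}$ to $L^{1/\s_0}L^r$. By H\"older's inequality in
time, it is nonincreasing in $\s_0$ and $\tau_0$, up to constants. Define
$$
\eta(\tau_0)=\tau_0+(\tau_0\wedge\a)-n(\a-\b),\qquad
\omega(R,S)=(R+1/R)^{-\delta}(S+1/S)^{-\delta}.
$$

\begin{propo}\label{pro:decay}
Let $0<\b\le\a<1/2$ and $\s_0,\tau_0\in[0,1]$, with $\s_0>0$ in case
$\a=\b$. Assume that $\eta(\tau_0)>0$ and
\begin{equation}\label{good}
\tau_0\le\a\qquad\textrm{or}\qquad
0<\frac{\tau_0-\a}2<\s_0\wedge\a\wedge a.
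\end{equation}
Then $\cN(R,S;\s_0,\tau_0)\lesssim\omega(R,S)$ for all $R,S>0$. Moreover, if
$\a>\b$, then $\cN(R,S;0,0)\lesssim\omega(R,S)$ for all blocks that are not
outgoing.
\end{propo}

\begin{proof}
\textbf{Case 1: outgoing blocks.} We first show that \eqref{good} implies
\begin{equation}\label{outb}
\cN(R,S;\s_0,\tau_0)\lesssim
R^{-\eta(\tau_0)}m^{n\b}M^{\tau_0-(n-1)b}.
\end{equation}
For $\tau_0=0$ this is Lemma \ref{lem:fix}, and for $\tau_0=\a$ it is Lemma
\ref{lem:out} with $\vt=0$. Interpolation covers $0<\tau_0<\a$. For
$\tau_0>\a$ apply Lemma \ref{lem:out} with $p_0=p_1=1/(1-\tau_0)$ and any
$\vt$ such that
$(\tau_0-\a)/2<\vt\le(\tau_0-\a)\wedge\s_0\wedge\a\wedge a$.

We have $1\le M\le R^2$. At $M=1$ the power of $R$ in \eqref{outb} is
$-\eta(\tau_0)<0$. At $M=R^2$ it is
$$
\big(0\vee(\tau_0-\a)\big)-na-(n-2)b\le-(n-2)(a+b)<0.
$$
Hence $\cN\lesssim R^{-\delta}m^{n\b}$. This suffices, because
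$S+1/S\lesssim R/m$.

\noindent\textbf{Case 2: incoming blocks.} Let $\a>\b$. Lemma \ref{lem:fix}
and $R=mM/S$ give
$$
\cN(R,S;0,0)\lesssim S^{-n(\a-\b)}m^{n\a}M^{n(b-a)-(n-1)b}.
$$
Now $1\le M\le S^2$, and the powers of $S$ at the two extremes are
$-n(\a-\b)$ and $-na-(n-2)b$. Both are negative, and we conclude as before.
If $\a=\b$, transposition and time reversal show that
$\cN(R,S;\s_0,\tau_0)\lesssim\cN(S,R;0,\s_0\wedge\a)$. Case 1 applies to the
latter, since $\eta(\s_0\wedge\a)>0$.

\noindent\textbf{Case 3: the remaining blocks.} Here either $R,S<8$, or
$R\simeq S\ge1$. Lemma \ref{lem:fix} bounds $\cN(R,S;0,0)$ by
$R^{n\a}S^{n\b}$ and by $R^{-na-(n-2)b}$, respectively.
\end{proof}

\section{Mixed norm estimates}\label{sec:mixed}

\subsection{Sufficiency of the conditions}
Assume (a)--(d). By symmetry we may suppose that $\a\ge\b$, and then
$0\le a\le b$ by (b). If $a=0$, then $(q,r)=(\infty,2)$, and $(\tq,\tr)$ is
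admissible by (a) and (d). This case is contained in \cite{KT}, so let
$a>0$. Then $\s<na\le\s+\tau$, whence $\tau>0$. Moreover, $\b>0$. Indeed,
if $\s>0$, then $2nb=n(a+b)+n(b-a)<3$ by (a) and (c1). If $\s=0$, then
(d) reads $n(a+b)/2\le1/2+a$, which gives $nb\le1$.

Let $A_k=[2^k,2^{k+1})$, $k\in\Z$, and put
$$
f_l(s)=\|F(s)\|_{L^{\tr'}(A_l)},\qquad g_k(t)=\|G(t)\|_{L^{r'}(A_k)}.
$$
The corresponding norms over $(0,\infty)$ are denoted by $f$ and $g$. Up to
a null set, the half-plane $\{s<t\}$ is the disjoint union of the Whitney
squares $I\times J$. Here $I$ and $J$ are non-adjacent dyadic intervals of
equal length $T=2^j$ with adjacent parents, and $J$ lies to the right of
$I$. Thus $J=I+2T$ or $J=I+3T$. Accordingly, $B(F,G)$ is the sum of the terms
$$
B_{I,J}^{k,l}=B\big(F\chi_{I\times A_l},G\chi_{J\times A_k}\big).
$$
With such a term we associate the block
$(R,S)=(2^{k-j/2},2^{l-j/2})$. Parabolic rescaling and (a) give
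\begin{equation}\label{resc}
|B_{I,J}^{k,l}|\lesssim\cN(R,S;\s_0,\tau_0)\,T^{2-\s-\tau}
\av{f_l}_{u,I}\av{g_k}_{v,J},\qquad
u=\frac1{1-\tau_0},\quad v=\frac1{1-\s_0}.
\end{equation}

We need two summation lemmas. The first one deals with the blocks that decay.

\begin{lem}\label{lem:sum}
Let $0\le\s_0<\s\wedge\frac12$ and $0\le\tau_0<\tau\wedge(1-\a)$. Then
$$
\sum_{I,J,k,l}\omega(R,S)\,T^{2-\s-\tau}\av{f_l}_{u,I}\av{g_k}_{v,J}
\lesssim\|f\|_{\tq'}\|g\|_{q'}.
$$
\end{lem}

\begin{proof}
Notice that $u<\tq'<\infty$ and $v<q'<\infty$. Suppose first that
$\s+\tau<1$. We use $f_l\le f$, $g_k\le g$ and
$\sum_{k,l}\omega(R,S)\lesssim1$. Since $t-s\simeq T$ on $I\times J$, the sum
is controlled by
$$
\iint|t-s|^{-\s-\tau}\cM_uf(s)\,\cM_vg(t)\,ds\,dt.
$$
The Hardy--Littlewood--Sobolev inequality and the maximal theorem give the
desired bound.

Now let $\s+\tau=1$, that is $\tq'=q$. We have
$T\av{f_l}_{u,I}\av{g_k}_{v,J}\lesssim\int_J\cM_uf_l\,\cM_vg_k$. Write
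$l=\lfloor j/2\rfloor+l'$ and $k=\lfloor j/2\rfloor+k'$. As
$\omega(R,S)\simeq2^{-\delta(|k'|+|l'|)}$, it is enough to estimate
\begin{equation}\label{diag}
\int_\R\sum_{i\in\Z}\cM_uf_{i+l'}\,\cM_vg_{i+k'}
\end{equation}
uniformly in $k',l'$. By our assumptions there is $w$ with
$1/w\in[\a,1-\b]\cap(\s_0,1-\tau_0)$. Then $\tr'\le w\le r$, $u<w$ and
$v<w'$. By the Fefferman--Stein inequality \cite{FS}, $\cM_u$ is bounded on
$L^q(\ell^w)$ when $u<q,w<\infty$, and likewise $\cM_v$ is bounded on
$L^{q'}(\ell^{w'})$. So \eqref{diag} is at most a constant times
$$
\|(f_l)\|_{L^q(\ell^w)}\|(g_k)\|_{L^{q'}(\ell^{w'})}
\le\|(f_l)\|_{L^q(\ell^{\tr'})}\|(g_k)\|_{L^{q'}(\ell^{r'})}
=\|f\|_q\|g\|_{q'}.\qedhere
$$
\end{proof}

The second lemma compensates for the lack of decay when equality holds in
(c3). Both strict inequalities in its hypothesis are used.

\begin{lem}\label{lem:carl}
Let $1\le p_0<p<p_1<\infty$, $i\in\Z$ and $d_j=2^{\lfloor j/2\rfloor+i}$.
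Then, uniformly in $i$ and $f\in L^p(\R)$,
$$
\sum_{j\ge2i}\ \sum_{|I|=2^j}d_j[f]_{I,d_j}^p\lesssim\|f\|_p^p,
$$
the inner sum being taken over dyadic intervals.
\end{lem}

\begin{proof}
Let $\rho=p_1/p>1$. By duality, $[f]_{I,d_j}^p=\sum_Hw_{I,H}\av{f}_{p_0,H}^p$
for some $w_{I,H}\ge0$ with $\sum_Hw_{I,H}^{\rho'}\le1$. Apply the dyadic
Carleson embedding theorem to $|f|^{p_0}$, with the exponent $p/p_0>1$. It
reduces our task to showing that
$$
\sum_{j\ge2i}\ \sum_{|I|=2^j}\ \sum_{H\subset I\cap L}w_{I,H}|H|\lesssim|L|
$$
for every dyadic interval $L$; here $|H|=d_j$. By H\"older's inequality, an
index $j$ with $2^j\le|L|$ contributes at most
$$
\frac{|L|}{2^j}\,d_j\Big(\frac{2^j}{d_j}\Big)^{1/\rho}
\simeq|L|\,2^{(i-j/2)/\rho'}.
$$
An index with $d_j\le|L|<2^j$ contributes at most
$d_j(|L|/d_j)^{1/\rho}=|L|(d_j/|L|)^{1/\rho'}$. Indices with $d_j>|L|$
contribute nothing. The two resulting geometric series are
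$\mathcal O(|L|)$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:main}]
Put $\e=1-n(\a-\b)$. The function $\eta$ is strictly increasing and
$\eta(0)\le0$. Let $\tau_*\ge0$ be its zero. By (a),
\begin{equation}\label{etatau}
\eta(\tau)=\big(2(na-\s)\big)\wedge\big(\tau-(n-1)\a+n\b\big).
\end{equation}
The first expression on the right is positive by (b). If $\s>0$, the second
one is non-negative by (c3). We also record that if $\tau_*\ge\a$, then
\begin{equation}\label{star}
\tau_*=\a+2a-\e,\qquad\e\le2a,\qquad a\le\frac14\le\a.
\end{equation}
The last assertion follows from $2\ge n(a+b)=2na+1-\e\ge(2n-2)a+1$.

\smallskip
\noindent\textbf{Case 1: $\boldsymbol{\s=0}$.} By (b) we have
$n(a+b)/2=\tau<nb$, so $\a>\b$. By (d),
$$
\frac{n(\a-\b)}2=\tau-na\le1-\a-na<\a.
$$
Hence $\tau_*=\tau-na<\tau\wedge\a$. Proposition \ref{pro:decay}, with
$\s_0=0$ and $\tau_*<\tau_0<\tau\wedge\a$, shows that
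$\cN(R,S;0,\tau)\lesssim\omega(R,S)$. This bound is valid at every time in
$[2,4]$, because the kernel of $U_{R,S}$ is continuous in $t$. Fix $t$, and
let $I_j=[t-2^{j+1},t-2^j)$. Rescaling and summing over $l$, we get for
$h\in L^{r'}\cap L^2$
$$
\bigg|\int UF(t)\,h\,d\mu\bigg|\lesssim
\sum_{j,k}2^{-\delta|k-j/2|}\|f\|_{L^{\tq'}(I_j)}\|h\|_{L^{r'}(A_k)}.
$$
The intervals $I_j$ are disjoint, and $\ell^{\tq'}\subset\ell^r$ by (d). So
Schur's test bounds the sum by $\|f\|_{\tq'}\|h\|_{r'}$.

\smallskip
\noindent\textbf{Case 2: $\boldsymbol{\s>0}$ and
$\boldsymbol{\eta(\tau)>0}$.} Now $\tau_*<\tau$. If $\tau_*<\a$, choose
$$
0<\s_0<\s\wedge\tfrac12,\qquad\tau_*<\tau_0<\tau\wedge\a.
$$
If $\tau_*\ge\a$, then \eqref{star} holds and
$$
\frac{\tau_*-\a}2=a-\frac\e2=\frac{(n-2)\a-n\b}2.
$$
This number is smaller than $a$ by (c1), and smaller than $\s$ by (c2). We
can therefore choose
$$
a-\tfrac\e2<\s_0<\s\wedge a,\qquad\tau_*<\tau_0<\tau\wedge(\a+2\s_0).
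$$
Note that then $\tau_0<\a+2a=1-\a$. In both situations $(\s_0,\tau_0)$
satisfies the hypotheses of Proposition \ref{pro:decay} and of Lemma
\ref{lem:sum}. Together with \eqref{resc}, these give \eqref{bil}.

\smallskip
\noindent\textbf{Case 3: $\boldsymbol{\s>0}$ and
$\boldsymbol{\eta(\tau)=0}$.} By \eqref{etatau}, we have
$\tau=\tau_*=(n-1)\a-n\b$ and $\tau>\a$. In view of \eqref{star} and (c1),
$0<\e<2a\le1/2$. In particular, $\a>\b$. The terms whose blocks are not
outgoing are thus summed by Proposition \ref{pro:decay} and Lemma
\ref{lem:sum} with $\s_0=\tau_0=0$. It remains to treat the outgoing blocks.

Write $p=\tq'$. Then $1/p=\a+\e$, and so
\begin{equation}\label{order}
\tr'\le r'<p<r,\qquad p\le q,
\end{equation}
the last inequality being part of (a). By (c1) and (c2) we can pick $\vt$
with
$$
a-\frac\e2<\vt<\s\wedge a\wedge(2a-\e).
$$
Then $0<\vt<a\le\a$ and $1-\a-2\vt<1/p<1-\a-\vt$. Also,
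$$
1-\frac1p-(n-1)b=b-\frac12-(n-1)a<0.
$$
Consequently, we can fix $p_0<p<p_1$ close to $p$, and a small $\kappa>0$,
with the following two properties. First, $1-1/p_1<(n-1)b$. Second,
\eqref{adm} holds with $\a$ replaced by either of $1/r_\pm=\a\pm\kappa$.

We apply Lemma \ref{lem:out} with $r_\pm$ in place of $r$, and recall that
$(n-1)\a-n\b-1=-1/p$ and $\vt<\s$. For outgoing blocks we obtain
$$
\|U_{R,S}F\|_{L^qL^{r_\pm}}\lesssim
R^{\pm(n-1)\kappa}\big(RS+(RS)^{-1}\big)^{-\delta}R^{-1/p}[f]_R,
$$
with $f$ as in that lemma. After rescaling, this becomes
\begin{equation}\label{crit}
|B_{I,J}^{k,l}|\lesssim2^{-\delta|k+l-j|}\,2^{\pm\kappa((n-1)k+j/2)}\,
d^{1/p}[f_l]_{I,d}\,\|G\chi_{A_k}\|_{L^{q'}(J;L^{r_\pm'})},
\end{equation}
where $d=2^{\lfloor3j/2\rfloor-k}\simeq T/R$.

Next we decompose $G$ as in \cite[Section 5]{KT}. Let $\lambda_{k,\nu}(t)$,
$\nu\in\Z$, be the value at $2^\nu$ of the decreasing rearrangement of
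$G(t)\chi_{A_k}$ with respect to $\mu$. Let $G_{k,\nu}$ be the part of
$G\chi_{A_k}$ where $\lambda_{k,\nu+1}<|G|\le\lambda_{k,\nu}$, and put
$\gamma_{k,\nu}=2^{\nu/r'}\lambda_{k,\nu}$. The function $G_{k,\nu}(t)$
vanishes outside a set of measure at most $2^{\nu+1}$. Hence
$$
G=\sum_{k,\nu}G_{k,\nu},\qquad
\|G_{k,\nu}(t)\|_{r_\pm'}\lesssim2^{\mp\kappa\nu}\gamma_{k,\nu}(t),\qquad
\sum_{k,\nu}\gamma_{k,\nu}(t)^{r'}\lesssim g(t)^{r'}.
$$
Insert $G_{k,\nu}$ in \eqref{crit} and choose the better sign. With
$$
i_1=k+l-j,\qquad i_2=\nu-(n-1)k-\lfloor j/2\rfloor,
$$
the corresponding term is at most a constant times
$$
2^{-\delta|i_1|-\kappa|i_2|}\,d^{1/p}[f_l]_{I,d}\,
\|\gamma_{k,\nu}\|_{L^{q'}(J)}.
$$
It suffices to sum the product of the last two factors, with
$d^{1/p}[f_l]_{I,d}$ counted as one, for fixed $i_1$ and $i_2$. The terms
are then indexed by $(I,J,l)$, or equivalently by $(I,J,k)$. Each $I$ and
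each $J$ occurs in at most two Whitney squares. We use H\"older's inequality
with the exponents $p$ and $p'$.

For the first factor, observe that $d=2^{\lfloor j/2\rfloor+l-i_1}$, and that
$R\ge1$ means $j\ge2(l-i_1)$. By Lemma \ref{lem:carl} and \eqref{order},
$$
\sum_l\sum_j\sum_{|I|=2^j}d\,[f_l]_{I,d}^p\lesssim\sum_l\|f_l\|_p^p
\le\|f\|_p^p.
$$
For the second one, note that each pair $(k,\nu)$ arises from at most two
values of $j$. Moreover, $p'\ge q'$ and $p'\ge r'$ by \eqref{order}. Summing
first over $J$ and then using Minkowski's inequality, we get
$$
\sum_k\sum_j\sum_{|J|=2^j}\|\gamma_{k,\nu}\|_{L^{q'}(J)}^{p'}
\lesssim\sum_{k,\nu}\|\gamma_{k,\nu}\|_{q'}^{p'}
\le\Big\|\Big(\sum_{k,\nu}\gamma_{k,\nu}^{r'}\Big)^{1/r'}\Big\|_{q'}^{p'}
\lesssim\|g\|_{q'}^{p'}.
$$
This proves \eqref{bil} in the last case.
\end{proof}

\subsection{Necessity of the conditions}
Let $c>0$ be a small constant depending only on $n$. All our test functions
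are sums of functions of the form
$$
F(s,y)=h(s)\chi_{(0,\rho)}(y).
$$
Suppose that $(t,x)$ and $T>0$ are such that $\rho^2+x\rho\lesssim cT$, and
$t-s\simeq T$ on the support of $h$. Then
$K_{t-s}(x,y)=(t-s)^{-n/2}e^{ix^2/(t-s)}(1+\mathcal O(c))$ on the support of
$F$. If, in addition, the argument of $e^{ix^2/(t-s)}h(s)$ stays within
$\mathcal O(c)$ of a constant there, then
\begin{equation}\label{low}
|UF(t,x)|\gtrsim T^{-n/2}\rho^n\|h\|_1.
\end{equation}
We also use the following consequence of Khinchin's and Minkowski's
inequalities. Given $F_1,\dots,F_N$ and an interval $J$ of length
$\simeq1$, there is a choice of signs for which
\begin{equation}\label{khin}
\Big\|U\Big(\sum_i\pm F_i\Big)\Big\|_{L^qL^r}\gtrsim
\Big\|\Big(\sum_i|UF_i|^2\Big)^{1/2}\Big\|_{L^1(J;L^r)}.
\end{equation}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:main}]
Assume the radial estimate. By symmetry, it is enough to verify one
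condition in each symmetric pair.

\smallskip
\noindent\textbf{Conditions (a) and (b).} These are due to \cite{Fo,V}. We
check them with radial functions. The equality in (a) follows from the
dilations $F(s,y)\mapsto F(\lambda^2s,\lambda y)$. Take $h=\chi_{[0,1]}$ and
$\rho=c$. For $t\ge2$ and $x\le ct$, \eqref{low} gives
$|UF(t,x)|\gtrsim t^{-n/2}$. Thus $\|UF(t)\|_r\gtrsim t^{-na}$, and $(q,r)$
must be acceptable. Further, $UF(t)=0$ for $t<0$, and
$|UF(t,x)|\lesssim t^{-n/2}$ for $t\ge2$. Testing on the sum of $N$
sufficiently distant time translates of $F$, we get
$N^\s\lesssim N^{1-\tau}$. So $\s+\tau\le1$.

\smallskip
In the next three steps $q,\tq<\infty$, and hence $a>0$ by (b).

\smallskip
\noindent\textbf{Condition (c3).} For large $R$, $s_0\in[0,1)$ and
$v\in[1/2,1]$, let $F_{s_0,v}$ correspond to
$$
h(s)=\chi_{[s_0,s_0+c/R]}(s)e^{-iv^2R^2s},\qquad\rho=c/R.
$$
If $t\in[7/2,4]$ and $|x-vR(t-s_0)|\le1$, then
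$x^2/(t-s)^2-v^2R^2=\mathcal O(R)$ on the support of $h$. So \eqref{low}
applies and
\begin{equation}\label{packet}
|UF_{s_0,v}(t,x)|\gtrsim R^{-n-1}.
\end{equation}
The radial estimate now yields
$R^{-n-1+(n-1)\a}\lesssim R^{-(1-\tau)-n(1-\b)}$. This means that
$(n-1)\a-n\b\le\tau$.

\smallskip
\noindent\textbf{Condition (c1).} We arrange the above wave packets along a
Besicovitch set. The idea is that of Fefferman \cite{Fe}, see also
\cite{BCSS}, and the particular set is taken from Keich \cite{Ke}. Let
$R=2^N$ with $N$ large. For $e\in\{0,1\}^N$ put
$$
s_e=\sum_{i=1}^Ne_i2^{-i},\qquad
w_e=2-\sum_{i=1}^N\frac iNe_i2^{-i}\in[1,2],\qquad v_e=\frac1{w_e}.
$$
In the variable $\xi=x/R$, the bound \eqref{packet} for $F_{s_e,v_e}$ holds
on the tube
$$
\Theta_e=\big\{(t,\xi):7/2\le t\le4,\ |\xi-v_e(t-s_e)|\le1/R\big\}
\subset[7/2,4]\times[1,5].
$$
We claim that $E=\bigcup_e\Theta_e$ has area $\mathcal O(1/N)$. The map
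$(X,Y)=(1/\xi,t/\xi)$ is bi-Lipschitz on the above rectangle. It sends
$\Theta_e$ into the set where $0<X\le1$ and
$$
Y=s_eX+w_e+\mathcal O(2^{-N})
=2+\sum_ie_i2^{-i}\Big(X-\frac iN\Big)+\mathcal O(2^{-N}).
$$
If $(k-1)/N<X\le k/N$, the terms with $i\ge k$ add up to
$\mathcal O(2^{-k}/N)$, and the sum of the other ones takes at most
$2^{k-1}$ values. So the section over $X$ of the image of $E$ has measure
$\mathcal O(1/N+2^{k-N})$. Integration in $X$ proves the claim.

Let $\Sigma=\sum_e\chi_{\Theta_e}$, and let $E_t$ be the section of $E$ at
time $t$. For each $t\in[7/2,4]$ we have $\int\Sigma\,d\xi=2$. By H\"older's
and Jensen's inequalities,
$$
\int_{7/2}^4\|\Sigma^{1/2}\|_{L^r(d\xi)}\,dt\gtrsim
\int_{7/2}^4|E_t|^{-a}\,dt\gtrsim N^a.
$$
The functions $F_{s_e,v_e}$ live on disjoint time intervals of total length
$c$. Hence every signed sum of them has norm $\simeq R^{-n(1-\b)}$. By
\eqref{khin} and \eqref{packet},
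$$
R^{-n-1+n\a}N^a\lesssim R^{-n(1-\b)},\qquad\textrm{that is}\qquad
R^{n(\a-\b)-1}N^a\lesssim1.
$$
As $a>0$, this forces $\a-\b<1/n$.

\smallskip
\noindent\textbf{Condition (c2).} We superpose focusing waves of the kind
used in \cite{Fo}. For $T_j=2^j$, $1\le j\le N$, let $F_j$ correspond to
$$
h(s)=T_j^{\tau-1}\chi_{[-2T_j,-T_j)}(s)e^{iT_j^2/s},\qquad\rho=c.
$$
Every signed sum of the $F_j$ has norm $\simeq N^{1-\tau}$. For $|t|\le c$
and $|x-T_j|\le c$, \eqref{low} gives $|UF_j(t,x)|\gtrsim T_j^{\tau-n/2}$.
These shells are disjoint, so \eqref{khin} implies
$$
\big\|(T_j^\theta)_{j\le N}\big\|_{\ell^r}\lesssim N^{1-\tau},\qquad
\theta=\tau-\frac n2+(n-1)\a=\frac{(n-2)\a-n\b}2-\s.
$$
Thus $\theta\le0$. If $\theta=0$, we get $\a\le1-\tau$. But in that case
$\tau=1-\a+(n-2)a>1-\a$, a contradiction. Hence $\theta<0$, which is (c2).

\smallskip
\noindent\textbf{Condition (d).} Let $\s=0$. For $T_j=4^j$, $1\le j\le N$,
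let $F_j$ correspond to
$$
h=T_j^{-1-n\a/2}\chi_{[-2T_j,-T_j)},\qquad\rho=c\,2^j.
$$
By (a), each $F_j$ has norm $\simeq1$, so the signed sums have norm
$\simeq N^{1-\tau}$. For $|t|\le1$ and $c\,2^{j-1}\le x<c\,2^j$,
\eqref{low} gives $|UF_j(t,x)|\gtrsim T_j^{-n\a/2}$. By \eqref{khin},
$N^\a\lesssim N^{1-\tau}$. Therefore $\tau\le1-\a$, that is $\tq\ge r'$.
\end{proof}

\end{document}
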